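\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{proposition}[teo]{Proposition}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}
\title{{\bf On the inverse Galois problem in generic characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a bound $B$ and a Chebotarev set of primes. We prove that for a positive proportion of the primes $\ell$ in this set, all the simple groups $\PSL_2(\ell^d)$, $\PSp_{2n}(\ell^d)$, $\Omega_{2n+1}(\ell^d)$ and $G_2(\ell^d)$ with $n,d\leq B$ are Galois groups over $\Q$. The proof is unconditional.\\
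The main tool is a lifting theorem of Fakhruddin, Khare and Patrikis. We use it to prescribe one completion of the trace field of a compatible system, and we transfer this information to other characteristics by means of a theorem of Larsen.
\end{abstract}

\section{Introduction}

Let $X$ be one of the families of finite simple groups
$$\PSL_2,\qquad \PSp_{2n}\ (n\geq 2),\qquad \Omega_{2n+1}\ (n\geq 3),\qquad G_2,$$
and let $d\geq 1$. Denote by $P(X,d)$ the set of primes $\ell$ such that $X(\ell^d)$ is a Galois group over $\Q$. It should contain every prime. The study of this set is known as the horizontal direction of the inverse Galois problem. (For the vertical direction, where $\ell$ is fixed and $d$ varies, see [Wi1], [KLS1] and [KLS2].)\\

For small $d$ much is known from explicit examples. For instance, $P(\PSL_2,1)$ contains all primes (cf. [Zy]). For arbitrary $d$, Dieulefait and Wiese proved in [DW] that $P(\PSL_2,d)$ contains a set of positive density. Arias-de-Reyna, Dieulefait, Shin and Wiese proved in [ADSW] that one of the groups $\PSp_{2n}(\ell^d)$, ${\rm PGSp}_{2n}(\ell^d)$ occurs for a set of $\ell$ of positive density. Assuming Maeda's conjecture, Wiese showed in [Wi2] that $P(\PSL_2,d)$ has density one for even $d$.\\

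In [DW] and [ADSW] one forces the trace field of a compatible system to contain a cyclic field of degree $d$. This produces primes whose residue degree is a multiple of $d$. To get degree exactly $d$, one raises their Frobenius to a power over which one has no control. So the method does not show that $P(X,d)$ meets a given arithmetic progression, nor that the sets attached to several exponents have a prime in common. To our knowledge both questions were open for general $d$, even for $\PSL_2$.\\

In this article we settle both of them: {\bf the intersection of any finite number of the sets $P(X,d)$ contains a positive proportion of the primes of every Chebotarev set}. The reason is topological. For each $(X,d)$, the Frobenius conditions on $\ell$ that guarantee a realization, up to a set of primes of density zero, form an {\bf open and dense} subset of $\Gal(\bar\Q/\Q)$ (see Theorem \ref{teo:main}). We do not prove that this subset has full measure, so the density one problem remains open.\\

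We will construct a Galois representation in one characteristic $p$, and use it in other characteristics $\ell$. This passage, familiar from the work of Dieulefait and of Khare and Wintenberger on Serre's conjecture (cf. [Di], [KW]), rests here on three results:\\
- existence of geometric lifts with open image over a given coefficient ring ([FKP]),\\
- existence of compatible systems ([BGGT1]), and\\
- maximality of the images in a compatible system ([La]).\\

Let us explain the main point. We take $p$ in the given Chebotarev set. We lift a representation with small image, defined over $\F_p$, to one whose traces generate a $p$-adic field of residue degree $d$. This realizes no new simple group in characteristic $p$. However, the lift belongs to a compatible system, and we know exactly how a Frobenius element $\sigma$ at $p$ permutes certain embeddings of its trace field. For primes $\ell$ whose Frobenius is {\bf close to $\sigma$}, the residual image is then a group of Lie type over $\F_{\ell^d}$. No power of $\sigma$ is taken, so we stay in the given Chebotarev set and the process can be iterated. A second approximation argument shows that we get the simple group rather than the adjoint group.\\

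Remark: For $\GL_2$, lifts over large prescribed coefficient rings go back to [KR] and [Cam]. The use of the principal $\PGL_2$ as a starting point for deformations is due to Patrikis ([Pa]). Lifting theorems, compatible systems and Larsen's theorem were combined in [BCE] to realize groups of type $E_6$ over prime fields.

\section{Preliminary results}

We write $G_\Q=\Gal(\bar\Q/\Q)$, and density means Dirichlet density. Once the prime $p$ is chosen, we fix an embedding $\bar\Q\subset\bar\Q_p$, and hence a decomposition group $G_{\Q_p}\subset G_\Q$.\\

$\bullet$ The groups, and two class functions:\\

Let $H\subset\GL_N$ be one of the split groups $\Sp_{2n}$ ($n\geq1$, $N=2n$), $\SO_{2n+1}$ ($n\geq3$, $N=2n+1$), or $G_2$ ($N=7$). Let $G\subset\PGL_N$ be its adjoint group and $\tilde G$ its simply connected cover. For $N$ odd we identify $G$ with $H$. These groups have no outer automorphisms.

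For a ring $R$, let $G(R)^+$ be the image of $\tilde G(R)$ in $G(R)$. The groups of the introduction are the groups $G(\F_{\ell^d})^+$.\\

If $K$ is a field of characteristic $0$, the covering $\tilde G\to G$ gives a connecting homomorphism
$$\delta: G(K)\longrightarrow K^\times/K^{\times2}$$
with kernel $G(K)^+$. For $G_2$ we put $\delta=1$. Suppose that $K$ is a local field with ring of integers $\cO$ and residue field $k$ of odd characteristic. Then $\delta$ maps $G(\cO)$ to $\cO^\times/\cO^{\times2}=\{\pm1\}$. Its kernel there is $G(\cO)^+$, which is the inverse image of $G(k)^+$.\\

Put $\theta(g)=\tr(g)\,\tr(g^{-1})$. This is a class function on $\PGL_N$, and it is not constant on $G$. Define a second class function $s$ on $G$ by
$$s=\theta\ \mbox{ for }\Sp_{2n},\qquad s(g)=\tfrac12\det(1+g)\ \mbox{ for }\SO_{2n+1},\qquad s=1\ \mbox{ for }G_2.$$

\begin{lemma}\label{lem:s}
If $g\in G(K)$ and $s(g)\neq0$, then $\delta(g)$ is the class of $s(g)$.
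\end{lemma}

\pf There is nothing to prove for $G_2$. In the other cases lift $g$ to $\tilde g\in\tilde G(\bar K)$. Let $t$ be the trace of $\tilde g$ in the standard representation of $\Sp_{2n}$, respectively in the spin representation. Then $t^2=s(g)$. The non-trivial central element of $\tilde G$ acts as $-1$ in these representations. Therefore the cocycle $\gamma\mapsto\gamma(\tilde g)\tilde g^{-1}$ defining $\delta(g)$ equals the Kummer cocycle $\gamma\mapsto\gamma(t)/t$. \qed

$\bullet$ Compatible systems:\\

The following is a combination of Theorem C, Theorem 5.5.1, Lemma 1.4.3 and Lemma 5.3.1 of [BGGT1].

\begin{teo}\label{teo:BGGT} (Barnet-Lamb, Gee, Geraghty, Taylor):
Let $p\geq2(N+1)$, and let $r:G_\Q\to\GL_N(\bar\Q_p)$ be continuous and finitely ramified. Assume that:\\
i) $r$ is symplectic with odd multiplier, or orthogonal with even multiplier;\\
ii) $r$ is crystalline at $p$, with $N$ distinct Hodge-Tate weights lying in an interval of length at most $p-2$;\\
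iii) $\bar r$ is irreducible on $G_{\Q(\zeta_p)}$.\\
Then $r$ becomes automorphic over a totally real Galois number field. Moreover, there are a number field $M\subset\bar\Q$, a finite set of primes $S$, polynomials $Q_v\in M[T]$ for $v\notin S$, and semisimple representations $r_\lambda:G_\Q\to\GL_N(M_\lambda)$ for the primes $\lambda$ of $M$, such that:\\
a) $r\simeq r_{\mathfrak p}$, where $\mathfrak p$ is the prime given by $M\subset\bar\Q_p$;\\
b) if $v\notin S$ and $\lambda\nmid v$, then $r_\lambda$ is unramified at $v$, with Frobenius polynomial $Q_v$;\\
c) for every $v$, the Frobenius-semisimplified Weil-Deligne representation of $r_\lambda$ at $v$ does not depend on $\lambda\nmid v$.
\end{teo}

\begin{lemma}\label{lem:atp}
Suppose in addition that $r$ is irreducible on every open subgroup. Then for $\lambda\nmid p$, the inertia group at $p$ acts unipotently in $r_\lambda$.
\end{lemma}

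\pf Let $E'$ be the Galois field over which $r$ is automorphic. Let $E\subset E'$ be the decomposition field of a prime above $p$. Then $E'/E$ is solvable, and $E$ has a place $w$ with $E_w=\Q_p$. By solvable descent ([BGGT1], Lemma 2.2.2), $r|_{G_E}$ is attached to a regular algebraic, essentially self-dual, cuspidal representation $\pi$. By Chebotarev's theorem the $r_\lambda|_{G_E}$ are attached to $\pi$ as well.

Local-global compatibility up to semisimplification holds for $\pi$ at all finite places, including those dividing the characteristic of the coefficients ([BGGT1], Theorem 2.1.1, and [BGGT2]). Applied to $r$, which is crystalline, it shows that the semisimplified parameter of $\pi_w$ is unramified. Applied to $r_\lambda$, it gives the lemma. \qed

$\bullet$ Compact subgroups and maximality:

\begin{teo}\label{teo:Pink} ([Pi], Theorem 0.2, in characteristic $0$):
Let $\Gamma$ be a compact Zariski dense subgroup of an absolutely simple adjoint group over a finite extension $E$ of $\Q_\ell$. Then this group has a model $G_0$ over a field $K$, with $\Q_\ell\subset K\subset E$, such that $\Gamma$ is an open subgroup of $G_0(K)$.
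\end{teo}

\begin{teo}\label{teo:Larsen} ([La], Theorem 3.17):
Let $R_\ell:G_\Q\to\GL_a(\Q_\ell)$ be a compatible system of semisimple representations with Frobenius polynomials in $\Q[T]$. Let $A_\ell$ be the identity component of the Zariski closure of the image of $R_\ell$, and let $A_\ell^{\rm sc}$ be the simply connected cover of its adjoint group $A_\ell^{\rm ad}$. For $\ell$ in a set of density one, the image of $R_\ell(G_\Q)\cap A_\ell$ in $A_\ell^{\rm ad}(\Q_\ell)$ contains the image of a hyperspecial subgroup of $A_\ell^{\rm sc}(\Q_\ell)$.
\end{teo}

$\bullet$ Smooth points of local lifting spaces:\\

By the lifting space of a mod $p$ representation of $G_{\Q_v}$ we mean the generic fibre of its framed deformation ring. For $v=p$ we only consider crystalline lifts of a fixed regular Hodge type. We need two facts from [BG], section 3.3.

First, for $v=p$ this space is equidimensional, of dimension $\dim G+|\Phi^+|$, where $\Phi^+$ is the set of positive roots. This holds for $G$-valued lifts and, in the symplectic case, also for $\GSp_N$-valued lifts with fixed multiplier.

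Second, a $G$-valued lift is a smooth point if the Weil-Deligne representation $W$ of its adjoint representation satisfies ${\rm Hom}(1,W(1))=0$. This is the case when $W$ is pure of weight $0$, because the kernel of the monodromy operator on $W(1)$ then has weights $\leq-2$.

\section{A lifting theorem of Fakhruddin, Khare and Patrikis}

A representation $\bar\rho:G_\Q\to G(k)$ is called odd if the fixed space of complex conjugation on the Lie algebra of $G$ has dimension $|\Phi^+|$. It is called absolutely irreducible if its image lies in no proper parabolic subgroup of $G_{\bar k}$.

\begin{teo}\label{teo:FKP} (Fakhruddin, Khare, Patrikis):
Let $p$ be sufficiently large in terms of $G$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. Let $\bar\rho:G_\Q\to G(k)$ be odd, unramified outside a finite set $\Sigma\ni p$, and absolutely irreducible on $G_{\Q(\zeta_p)}$. For each $v\in\Sigma$ let $\xi_v:G_{\Q_v}\to G(\cO)$ be a lift of $\bar\rho|_{G_{\Q_v}}$ which is a smooth point of its lifting space.\\
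Then for every $t\geq1$ there is a finitely ramified lift $\rho:G_\Q\to G(\cO)$ of $\bar\rho$ such that:\\
a) the image of $\rho$ contains the kernel of $G(\cO)\to G(k)$;\\
b) for $v\in\Sigma$, the restriction $\rho|_{G_{\Q_v}}$ lies on the same irreducible component as $\xi_v$, and is congruent modulo $\varpi^t$ to a $G(\cO)$-conjugate of $\xi_v$.
\end{teo}

This is Theorem A of [FKP]. In the general statement given there the ring $\cO$ may have to be enlarged, but only in order to find smooth local points. When the $\xi_v$ are smooth, the lift is $\cO$-valued (see the remarks following Theorem A, and section 1.3 of loc. cit.). It is essential for us that a) holds even if $\cO$ is much larger than is needed to define $\bar\rho$ and the $\xi_v$.

\subsection{Road Map of the proof}

{\bf Notation}: For $d,m\geq1$, let $\mathcal U(G,d,m)$ be the set of $\sigma\in G_\Q$ with the following property. There is a finite Galois extension $L/\Q$ such that the direct power
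$$\left(G(\F_{\ell^d})^+\right)^m$$
is a Galois group over $\Q$ for all primes $\ell$, outside a set of density zero, whose Frobenius class in $\Gal(L/\Q)$ contains $\sigma|_L$.\\

This set is open by definition, and it decreases as $m$ grows. We have to show that it is dense.\\
$\bullet$ In section 4 we construct, for every large $p$ and every finite extension $K/\Q_p$, a geometric representation with open image in $G(K)^+$.\\
$\bullet$ In section 5 we put it in a compatible system. We determine the images of almost all members, up to a quadratic character, in terms of a number field $F$ which is dense in $K$.\\
$\bullet$ In section 6 we take $K=\Q_{p^d}(\zeta_p)$, where $\Q_{p^d}$ is the unramified extension of degree $d$. We remove the quadratic character, and conclude that $\mathcal U(G,d,p-1)$ contains a Frobenius element at $p$.

\section{A lift with prescribed field of traces}

We start from the newform of weight $3$, level $27$ and character $\varepsilon=\left(\frac{-3}{\cdot}\right)$ studied by Zywina in [Zy], section 1.2:
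$$f=\sum a_nq^n=q+3iq^2-5q^4-3iq^5+5q^7+\cdots$$
Its coefficients lie in $\Z[i]$. By loc. cit., for $p\geq7$ the projective image of the reduction of its $p$-adic representation $\rho_f$ is isomorphic to $\PSL_2(\F_p)$.

\begin{lemma}\label{lem:seed}
For $p\geq7$, the projectivization of $\rho_f$ is conjugate to a representation $\rho_0:G_\Q\to\PGL_2(\Z_p)$ whose reduction has image $\PSL_2(\F_p)$.
\end{lemma}

\pf For $v\nmid 3p$ we have $\overline{a_v}=\varepsilon(v)a_v$. Hence the trace of Frobenius at $v$ on ${\rm Ad}^0\rho_f$ is the rational number $|a_v|^2/v^2-1$. The reduction of ${\rm Ad}^0\rho_f$ is absolutely irreducible. By [Car], this representation is therefore defined over $\Z_p$, and it preserves a unimodular quadratic form. The special orthogonal group of a unimodular ternary form over $\Z_p$ is $\PGL_2$, and this gives $\rho_0$. Its residual image has index $2$ in $\PGL_2(\F_p)$, so it is $\PSL_2(\F_p)$. \qed

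\begin{proposition}\label{prop:lift}
There is a constant $p_0=p_0(G)$ with the following property. Let $p>p_0$, and let $K$ be any finite extension of $\Q_p$, with ring of integers $\cO$. Then there is a representation $r:G_\Q\to\GL_N(\bar\Q_p)$ satisfying the hypotheses of Theorem \ref{teo:BGGT} such that:\\
a) the image of its projectivization $\rho$ is an open subgroup of $G(\cO)^+$;\\
b) if $N$ is odd, $r$ takes values in $H$;\\
c) at some prime $q\neq p$, the monodromy operator of $r$ has a single Jordan block.
\end{proposition}

\pf For large $p$ we have the principal homomorphism $\varphi:\PGL_2\to G$ over $\Z_p$ (cf. [Se]). For our groups, its composite with $G\subset\PGL_N$ is the projectivization of $\Sym^{N-1}$. Put $\bar\rho=\varphi\circ\bar\rho_0$, and view it over the residue field $k$ of $\cO$.

The group $\PSL_2(\F_p)$ is simple, so it is also the image of $G_{\Q(\zeta_p)}$ under $\bar\rho_0$. For $p>N$, the representation $\Sym^{N-1}$ of ${\rm SL}_2(\F_p)$ is absolutely irreducible. Hence $\bar\rho$ is absolutely irreducible on $G_{\Q(\zeta_p)}$.

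Under $\varphi$ the Lie algebra of $G$ decomposes as
$$\bigoplus_e\Sym^{2e}\otimes{\det}^{-e},\qquad\qquad(*)$$
where $e$ runs over the exponents of $G$. These are all odd. Complex conjugation therefore has a fixed space of dimension $\sum e=|\Phi^+|$, so $\bar\rho$ is odd.\\

Now we choose the local lifts. Let $q\nmid3p$ be a prime which splits completely in $\Q(\zeta_p)$ and in the field cut out by $\bar\rho_0$. Put $\Sigma=\{3,p,q\}$. For $v=3,p$ let $\xi_v$ be the restriction of $\varphi\circ\rho_0$. Then $\xi_p$ is crystalline and regular.

At $q$ consider the Tate curve over $\Q_q$ with parameter $q^p$. The Galois action on its $p$-adic Tate module is trivial modulo $p$. Projectivizing and composing with $\varphi$, we get a lift $\xi_q$ of the trivial representation $\bar\rho|_{G_{\Q_q}}$.

In all three cases the underlying two-dimensional Weil-Deligne representation is pure. (For $f$ this is local-global compatibility together with Deligne's bound.) By $(*)$, the adjoint of $\xi_v$ is pure of weight $0$, so $\xi_v$ is a smooth point.\\

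Apply Theorem \ref{teo:FKP} over $\cO$, with $t$ large. We get $\rho:G_\Q\to G(\cO)$ with open image. Its residual image is a perfect group, so $\delta\circ\rho=1$. This proves a).

Choose $\tau$ in the inertia group at $q$ such that $\xi_q(\tau)$ is regular unipotent. Regularity is an open condition, so for $t$ large $\rho(\tau)$ is regular, and it is also congruent to $1$ modulo $p$. By Grothendieck's monodromy theorem, its eigenvalues in the adjoint representation are roots of unity. Being congruent to $1$ modulo $p$, they equal $1$. Thus $\rho(\tau)$ is regular unipotent. This gives c) for any $r$ with projectivization $\rho$.\\

If $N$ is odd, let $r$ be $\rho$, viewed in $H\subset\SO_N$. It is crystalline at $p$, with Hodge-Tate weights $1-N,3-N,\ldots,N-1$.

Suppose that $N$ is even. After conjugation, $r_0=\Sym^{N-1}\rho_f$ takes values in $\GSp_N(\cO')$ for some $\cO'\supset\cO$, and has projectivization $\varphi\circ\rho_0$. Its multiplier $\nu=(\det\rho_f)^{N-1}$ is odd. The isogeny $\GSp_N\to G\times\mathbb G_m$ is \'etale. So over $\cO'$, both locally and globally, the lifts of $\bar r_0$ with multiplier $\nu$ correspond bijectively to the lifts of $\bar\rho$. Let $r$ correspond to $\rho$. It is unramified wherever $\rho$ and $r_0$ are.

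At $p$, this bijection makes the crystalline lifting space $Y$ containing $r_0$ a closed subspace of the crystalline lifting space $Y'$ containing $\xi_p$. They are equidimensional of the same dimension. Hence $Y$ contains the unique component of $Y'$ through $\xi_p$. (The extension from $\cO$ to $\cO'$ is harmless, since a component with a smooth rational point is geometrically irreducible.) It follows that $r$ is crystalline at $p$ with the same weights as $r_0$. Up to the sign convention these are $0,2,\ldots,2N-2$.

In both cases $\bar r$ is a twist of $\Sym^{N-1}\bar\rho_f$, and the weights lie in an interval of length $2N-2$. So conditions i), ii) and iii) of Theorem \ref{teo:BGGT} hold for $p\geq2(N+1)$. \qed

\section{Changing the characteristic}

Fix $p$, $K$, $r$, $\rho$ and $q$ as in Proposition \ref{prop:lift}. Let $\{r_\lambda\}$ be the compatible system given by Theorem \ref{teo:BGGT}, and enlarge $S$ so that it contains $2$, $p$ and $q$. Write $\rho_\lambda$ for the projectivization of $r_\lambda$.

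\subsection{The algebraic monodromy groups}

\begin{lemma}\label{lem:mono}
Let $\lambda\nmid q$. After conjugation over $\bar M_\lambda$, the Zariski closure of the image of $\rho_\lambda$ is $G$. If $N$ is odd, $r_\lambda$ then takes values in $H$.
\end{lemma}

\pf Let $Z_\lambda$ be the Zariski closure of the image of $r_\lambda$. It is reductive. By Proposition \ref{prop:lift} c) and Theorem \ref{teo:BGGT} c), its identity component contains a unipotent element with a single Jordan block, and hence acts irreducibly. By [Ka], Theorem 11.6, the derived group of this component is one of the following:
$$\Sym^{N-1}{\rm SL}_2,\quad{\rm SL}_N,\quad\Sp_N\ (N\mbox{ even}),\quad\SO_N\ (N\mbox{ odd}),\quad G_2\ (N=7).$$
For a given $N$, distinct groups in this list have distinct ranks.

Now we use an argument of Serre. The rank of $Z_\lambda$ is the dimension of the Zariski closure of the set of polynomials $Q_v$, so it does not depend on $\lambda$. The connected centre is either trivial or the group of scalars, according to whether $\det r_\lambda$ has finite order or not. This does not depend on $\lambda$ either. So the derived group is the same as for $\lambda=\mathfrak p$, where it is $H$. The normalizer of $H$ in $\GL_N$ is $\mathbb G_m\cdot H$, and this gives the first assertion.

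If $N$ is odd, we can write $r_\lambda=\psi\otimes\rho_\lambda$ for a character $\psi$. Like $r$, the representation $r_\lambda$ is self-dual with trivial determinant. Since $\rho_\lambda$ is self-dual and irreducible on open subgroups, we get $\psi^2=\psi^N=1$. Thus $\psi=1$. \qed

\subsection{The trace field and the images}

Let $v\notin S$. By Lemma \ref{lem:mono}, for $\lambda\nmid qv$ the values of $\theta$ and $s$ at $\rho_\lambda({\rm Frob}_v)$ can be read off from $Q_v$. They are therefore elements $\theta_v,s_v\in M$ that do not depend on $\lambda$. Put
$$F=\Q(\theta_v,s_v:v\notin S)\subset M.$$
Finitely many of these elements generate $F$. From now on we discard the primes $\ell$ lying in $S$, and the finitely many primes $v$ used in such a set of generators.\\

For $\lambda\mid\ell$, Theorem \ref{teo:Pink} gives a field $K_\lambda\subset M_\lambda$ and a form $G_\lambda$ of $G$ over it such that $\rho_\lambda$ has open image in $G_\lambda(K_\lambda)$.

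\begin{lemma}\label{lem:trace}
The closure of $F$ in $M_\lambda$ is $K_\lambda$. Its closure in $\bar\Q_p$ is $K$.
\end{lemma}

\pf The group $G_\lambda$ is an inner form of $G$, so $\theta$ and $s$ are functions on it defined over $K_\lambda$. Thus $F\subset K_\lambda$. Conversely, by Chebotarev's theorem the closure of $F$ contains all values of $\theta$ on the image of $\rho_\lambda$. Since $\theta$ is not constant, it is a submersion at some point of this open subgroup. So its values fill a non-empty open subset of $K_\lambda$, and they generate $K_\lambda$. The same argument applies to $\rho$. \qed

\begin{proposition}\label{prop:image}
For $\ell$ in a set of density one the following holds. Let $\lambda_1,\ldots,\lambda_m$ be primes of $M$ above $\ell$ which lie over distinct primes of $F$. Let $\cO_j$ be the ring of integers of $K_{\lambda_j}$. Then the groups $G_{\lambda_j}$ are split, and they can be identified with $G$ in such a way that
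$$\prod_jG(\cO_j)^+\ \subset\ (\rho_{\lambda_1}\times\cdots\times\rho_{\lambda_m})(G_\Q)\ \subset\ \prod_jG(\cO_j).$$
\end{proposition}

\pf Let $R_\ell$ be the representation $\bigoplus_{\lambda\mid\ell}r_\lambda$, regarded over $\Q_\ell$. These form a compatible system, whose Frobenius polynomials are the norms from $M$ to $\Q$ of the $Q_v$. Take $\ell$ as in Theorem \ref{teo:Larsen}.

Over $\Q_\ell$, the Zariski closure of the image of $\rho_\lambda$ is $J_\lambda=\Res_{K_\lambda/\Q_\ell}G_\lambda$. This group is connected, adjoint and $\Q_\ell$-simple. It is a quotient of $A_\ell$, and hence one of the simple factors of $A_\ell^{\rm ad}$.

Suppose that $\lambda$ and $\lambda'$ give the same factor. Then some isomorphism $J_\lambda\to J_{\lambda'}$ carries $\rho_\lambda$ to $\rho_{\lambda'}$ on an open normal subgroup of $G_\Q$. The image of this subgroup has trivial centralizer, so the same is true on all of $G_\Q$. The isomorphism comes from a $\Q_\ell$-isomorphism of fields $K_\lambda\to K_{\lambda'}$, together with an isomorphism $G_\lambda\to G_{\lambda'}$ over it. As $G$ has no outer automorphisms, this isomorphism of fields fixes $\theta_v$ and $s_v$ for all $v\notin S\cup\{\ell\}$. So $\lambda$ and $\lambda'$ lie over the same prime of $F$.

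The $J_{\lambda_j}$ are therefore distinct factors of $A_\ell^{\rm ad}$. By Theorem \ref{teo:Larsen}, each $G_{\lambda_j}$ has a reductive model over $\cO_j$, so it is quasi-split, and hence split. The same theorem gives the first inclusion, for a suitable identification of $G_{\lambda_j}$ with $G$.

Finally, the image of $\rho_{\lambda_j}$ is compact, so it fixes a point of the Bruhat-Tits building. Its subgroup $G(\cO_j)^+$ fixes only the standard hyperspecial vertex, whose stabilizer is $G(\cO_j)$. This gives the second inclusion. \qed

\section{Primes close to $p$}

\begin{proposition}\label{prop:close}
Let $p>p_0(G)$ and $d\geq1$. Let $\sigma\in G_{\Q_p}\subset G_\Q$ be a lift of Frobenius which fixes $\zeta_p$. Then $\sigma\in\mathcal U(G,d,p-1)$.
\end{proposition}

Such a $\sigma$ exists because $\Q_p(\zeta_p)$ is totally ramified.\\

\pf Apply sections 4 and 5 with $K=\Q_{p^d}(\zeta_p)$. The group $\Gal(K/\Q_p)$ is the direct product of the inertia group $I$, of order $p-1$, and the group of order $d$ generated by $\sigma|_K$.\\

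We first choose a finite set of test primes. The map $\rho:G_\Q\to G(K)$ is open, and $s$ is a non-zero function on the connected group $G$. So $s\circ\rho$ is non-zero on a dense open subset of $G_\Q$. There are only finitely many quadratic characters of $G_\Q$ unramified outside $S$. By Chebotarev's theorem we can thus find a finite set $V$ of primes outside $S$ such that:\\
i) $s_v\neq0$ for all $v\in V$;\\
ii) no non-trivial quadratic character unramified outside $S$ is trivial on ${\rm Frob}_v$ for all $v\in V$.\\
Since $\delta\circ\rho=1$, Lemma \ref{lem:s} shows that $s_v$ is a square in $K$ for every $v\in V$. Hence
$$F\ \subset\ F_1:=F(\sqrt{s_v}:v\in V)\ \subset\ K,$$
and $F$ is dense in $K$ by Lemma \ref{lem:trace}.\\

Let $L$ be a finite Galois extension of $\Q$ which contains $F_1$, and $\sqrt v$ for every $v\in V$. Let $\ell$ be a prime, unramified in $L$, such that $\sigma|_L$ is the Frobenius of a prime $\mathfrak L\mid\ell$. Discarding a set of density zero, we assume that $\ell\notin S\cup V$ and that Proposition \ref{prop:image} applies to $\ell$. The action of $\sigma$ on $\sqrt v$ gives
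$$\left(\frac v\ell\right)=\left(\frac vp\right)\qquad\mbox{for all }v\in V.\qquad\qquad(**)$$

Each $\gamma\in I$ restricts to an embedding $F_1\to L$. Pulling back $\mathfrak L$, we get a prime of $F_1$, and below it a prime $\mathfrak l_\gamma$ of $F$. Recall that the primes above $\ell$ in a subfield of $L$ correspond to the orbits of $\sigma$ on its embeddings into $L$, and that the residue degree is the length of the orbit.

Since $F$ is dense in $K$, the embeddings $\sigma^j\gamma|_F$, for $0\leq j<d$ and $\gamma\in I$, are all distinct. Also $\sigma^d\gamma=\gamma$ on $F_1$. It follows that the $p-1$ primes $\mathfrak l_\gamma$ are distinct, and that the corresponding completions of $F$ and of $F_1$ are both $\Q_{\ell^d}$. Choose a prime $\lambda_\gamma$ of $M$ above $\mathfrak l_\gamma$. By Lemma \ref{lem:trace} we have $K_{\lambda_\gamma}\simeq\Q_{\ell^d}$, and $s_v$ is a square in this field for every $v\in V$.\\

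Let $\lambda$ be one of the $\lambda_\gamma$. By Proposition \ref{prop:image}, $\eta=\delta\circ\rho_\lambda$ is a character $G_\Q\to\{\pm1\}$. We claim that it is trivial.

It is unramified outside $S\cup\{\ell\}$. It is also unramified at $p$, because by Lemma \ref{lem:atp} the image of inertia at $p$ is a pro-$\ell$ group. So we can write
$$\eta=\chi\cdot\left(\frac\cdot\ell\right)^a,$$
where $a\in\{0,1\}$ and $\chi$ is a character of order at most $2$, unramified outside $S\setminus\{p\}$. By Lemma \ref{lem:s} we have $\eta({\rm Frob}_v)=1$ for all $v\in V$. By $(**)$, the same is true for the character
$$\chi\cdot\left(\frac\cdot p\right)^a.$$
This character is unramified outside $S$, so it is trivial by ii). Looking at ramification at $p$ we get $a=0$, and then $\chi=1$. This proves the claim.\\

Proposition \ref{prop:image} now shows that the image of $\prod_{\gamma\in I}\rho_{\lambda_\gamma}$ is exactly the product of $p-1$ copies of $G(W(\F_{\ell^d}))^+$. Reduction modulo $\ell$ maps this group onto $(G(\F_{\ell^d})^+)^{p-1}$. \qed

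We can now state and prove the result announced in the introduction.

\begin{teo}\label{teo:main}
For each group $G$ of section 2 and all $d,m\geq1$, the set $\mathcal U(G,d,m)$ is open and dense in $G_\Q$.\\
Consequently, let $B\geq1$, let $L_0/\Q$ be a finite Galois extension, and let $C$ be a conjugacy class of $\Gal(L_0/\Q)$. Then there is a set of primes $\ell$ of positive density, all with Frobenius class $C$, such that each of the simple groups
$$\PSL_2(\ell^d),\quad\PSp_{2n}(\ell^d),\quad\Omega_{2n+1}(\ell^d),\quad G_2(\ell^d)\qquad(n,d\leq B)$$
is a Galois group over $\Q$, and so is every direct product of at most $B$ of them, repetitions allowed.\\
In particular, there are infinitely many such $\ell$ in every arithmetic progression $a \bmod b$ with $\gcd(a,b)=1$.
\end{teo}

\pf The set $\mathcal U(G,d,m)$ is open and stable under conjugation. By Proposition \ref{prop:close} it contains a Frobenius element at every prime $p>\max(p_0(G),m)$. By Chebotarev's theorem it maps onto every finite quotient of $G_\Q$, so it is dense.

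A finite intersection of dense open sets is dense. So there is a $\sigma$ with $\sigma|_{L_0}\in C$ that lies in $\mathcal U(G,d,B)$ for each of the finitely many pairs $(G,d)$ involved. Let $L$ be the compositum of $L_0$ and of the fields which appear in the definition of these sets for $\sigma$. Take the primes whose Frobenius class in $\Gal(L/\Q)$ contains $\sigma|_L$, and remove the finitely many exceptional sets of density zero. We are left with a set of positive density.

For $\ell$ in this set, the $B$-th power of each of the simple groups is a Galois group over $\Q$. Fields whose Galois groups are powers of pairwise non-isomorphic simple groups are linearly disjoint, and this gives the assertion about products. \qed

\section{Final Remarks}

\subsection{Category and measure}

By Baire's theorem, the intersection of all the sets $\mathcal U(G,d,m)$ is a dense $G_\delta$ in $G_\Q$. This is the sense in which the inverse Galois problem for these families has a positive answer in ``generic characteristic".

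The lower density of $P(X,d)$ is at least the Haar measure of the corresponding set $\mathcal U(G,d,1)$. We have no bound for the degree of the field $F$, so we get no explicit lower bound for this measure, and we cannot exhibit any particular prime $\ell$. Note that the argument does not apply to $\ell=p$, where the residual image is only $\PSL_2(\F_p)$.

\subsection{Other types}

We used in two places that the principal $\PGL_2$ acts irreducibly in the standard representation of $H$: to check the residual irreducibility required in Theorem \ref{teo:BGGT}, and in Lemma \ref{lem:mono}. For $F_4$ and $E_8$ the lifting theorem of [FKP] is still available. However, every non-trivial representation of these groups has a repeated weight, so Theorem \ref{teo:BGGT} does not provide the compatible systems.

\section{Bibliography}

[ADSW] Arias-de-Reyna, S., Dieulefait, L., Shin, S. W., Wiese, G., {\it Compatible systems of symplectic Galois representations and the inverse Galois problem III}, Math. Ann. {\bf 361} (2015) 909-925
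\newline
[BGGT1] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Ann. of Math. {\bf 179} (2014) 501-609
\newline
[BGGT2] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Local-global compatibility for $l=p$, II}, Ann. Sci. Ec. Norm. Sup. {\bf 47} (2014) 165-179
\newline
[BG] Bellovin, R., Gee, T., {\it $G$-valued local deformation rings and global lifts}, Algebra Number Theory {\bf 13} (2019) 333-378
\newline
[BCE] Boxer, G., Calegari, F., Emerton, M., Levin, B., Madapusi Pera, K., Patrikis, S., {\it Compatible systems of Galois representations associated to the exceptional group $E_6$}, Forum Math. Sigma {\bf 7} (2019)
\newline
[Cam] Camporino, M., {\it Lifting Galois representations to ramified coefficient fields}, arXiv:1409.2211
\newline
[Car] Carayol, H., {\it Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. {\bf 165} (1994) 213-237
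\newline
[Di] Dieulefait, L., {\it The level $1$ weight $2$ case of Serre's conjecture}, Rev. Mat. Iberoamericana {\bf 23} (2007) 1115-1124
\newline
[DW] Dieulefait, L., Wiese, G., {\it On modular forms and the inverse Galois problem}, Trans. Amer. Math. Soc. {\bf 363} (2011) 4569-4584
\newline
[FKP] Fakhruddin, N., Khare, C., Patrikis, S., {\it Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. {\bf 170} (2021) 3505-3599
\newline
[Ka] Katz, N., {\it Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies {\bf 116}, Princeton U.P. (1988)
\newline
[KLS1] Khare, C., Larsen, M., Savin, G., {\it Functoriality and the inverse Galois problem}, Compos. Math. {\bf 144} (2008) 541-564
\newline
[KLS2] Khare, C., Larsen, M., Savin, G., {\it Functoriality and the inverse Galois problem II: groups of type $B_n$ and $G_2$}, Ann. Fac. Sci. Toulouse Math. {\bf 19} (2010) 37-70
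\newline
[KR] Khare, C., Ramakrishna, R., {\it Lifting torsion Galois representations}, Forum Math. Sigma {\bf 3} (2015)
\newline
[KW] Khare, C., Wintenberger, J-P., {\it Serre's modularity conjecture (I)}, Invent. Math. {\bf 178} (2009) 485-504
\newline
[La] Larsen, M., {\it Maximality of Galois actions for compatible systems}, Duke Math. J. {\bf 80} (1995) 601-630
\newline
[Pa] Patrikis, S., {\it Deformations of Galois representations and exceptional monodromy}, Invent. Math. {\bf 205} (2016) 269-336
\newline
[Pi] Pink, R., {\it Compact subgroups of linear algebraic groups}, J. Algebra {\bf 206} (1998) 438-504
\newline
[Se] Serre, J-P., {\it Exemples de plongements des groupes $\PSL_2(\F_p)$ dans des groupes de Lie simples}, Invent. Math. {\bf 124} (1996) 525-562
\newline
[Wi1] Wiese, G., {\it On projective linear groups over finite fields as Galois groups over the rational numbers}, in ``Modular forms on Schiermonnikoog", Cambridge U.P. (2008) 343-350
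\newline
[Wi2] Wiese, G., {\it An application of Maeda's conjecture to the inverse Galois problem}, Math. Res. Letters {\bf 20} (2013) 985-993
\newline
[Zy] Zywina, D., {\it Modular forms and some cases of the inverse Galois problem}, Canad. Math. Bull. {\bf 66} (2023); arXiv:1508.07916

\end{document}
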